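# A short computer-free proof of the McDuff–Schlenk theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDuff and Schlenk computed the size $c(a)$ of the smallest four-ball into which the ellipsoid $E(1,a)$ embeds symplectically. We give a short proof of their full result, including the exact list of exceptional steps. The symplectic input is the same as theirs, namely the reduction to ball packings. Everything after that is elementary. The main new tool is a test vector that replaces their degree estimates and computer search by one quadratic inequality.

## 1. Introduction

For $a\ge1$ let
$$E(1,a)=\{\pi|z_1|^2+\pi|z_2|^2/a\le1\}\subset\mathbb C^2 .$$
Let $c(a)$ be the infimum of those $\mu$ for which $E(1,a)$ embeds symplectically into the ball $\{\pi|z|^2\le\mu\}$.

Put $\tau=(1+\sqrt5)/2$. Define $g_0=g_1=1$ and $g_{n+1}=3g_n-g_{n-1}$. By induction, $g_{n+1}g_{n-1}=g_n^2+1$. The numbers
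$$a_n=(g_{n+1}/g_n)^2,\qquad b_n=g_{n+2}/g_n$$
satisfy $1=a_0<b_0<a_1<b_1<\cdots$ and converge to $\tau^4$, the larger root of $a^2-7a+1$.

Row $j$ of the following table defines a continuous function $\varphi_j$, affine on each side of a corner $z_j$. The interval $I_j$ is the closure of the component of $\{\varphi_j(a)>\sqrt a\}$ containing $z_j$. Its endpoints are roots of quadratic equations and are shown rounded. The vectors $C_j$, in which exponents denote repetition, are used in the proof.

| $j$ | $z_j$ | $\varphi_j$ for $a\le z_j$ | $\varphi_j$ for $a\ge z_j$ | $I_j$ | $C_j$ |
|---|---|---|---|---|---|
| 1 | $7\frac18$ | $(7+17a)/48$ | $(121+a)/48$ | $[7.124992,\ 7.125008]$ | $(48;18^7,3,2^7)$ |
| 2 | $7\frac2{15}$ | $(14+22a)/64$ | $(121+7a)/64$ | $[7.133313,\ 7.133375]$ | $(64;24^7,3^7,1^2)$ |
| 3 | $7\frac17$ | $(7+8a)/24$ | $(57+a)/24$ | $[7.142812,\ 7.142903]$ | $(24;9^7,2,1^6)$ |
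| 4 | $7\frac2{13}$ | $(14+13a)/40$ | $107/40$ | $[7.151437,\ 7.155625]$ | $(40;15^7,2^6,1^2)$ |
| 5 | $7\frac15$ | $(7+5a)/16$ | $43/16$ | $[7.166505,\ 7.222656]$ | $(16;6^7,1^5)$ |
| 6 | $7\frac14$ | $13a/35$ | $(87+a)/35$ | $[7.248521,\ 7.251749]$ | $(35;13^7,4,3^3)$ |
| 7 | $7\frac12$ | $(7+2a)/8$ | $11/4$ | $[7.328427,\ 7.562500]$ | $(8;3^7,1^2)$ |
| 8 | $8$ | $(1+2a)/6$ | $17/6$ | $[7.968627,\ 8\frac1{36}]$ | $(6;3,2^7)$ |

**Theorem** (McDuff–Schlenk [MS, Theorems 1.1.2 and 5.2.3]).

1. For each $n\ge0$, $c(a)=a/\sqrt{a_n}$ on $[a_n,b_n]$, and $c(a)=\sqrt{a_{n+1}}$ on $[b_n,a_{n+1}]$.
2. $c(a)=(a+1)/3$ on $[\tau^4,7]$, and $c(a)=8/3$ on $[7,7\frac19]$.
3. $c=\varphi_j$ on each of the eight disjoint intervals $I_j$, and $c(a)=\sqrt a$ on the rest of $[7\frac19,8\frac1{36}]$.
4. $c(a)=\sqrt a$ for $a\ge8\frac1{36}$.

### Previous proofs

In [MS], part 1 rests on long Cremona reductions and Fibonacci identities. Part 2 uses identities for mirrored continued fractions and a doubly infinite family of exceptional classes. Part 3 bounds the degrees of the possible obstructions, with bounds as large as $104$, and then runs two computer programs.

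Part 1 has since been reproved in three ways:

- by lattice point counting, by Cristofaro-Gardiner and Kleinman [CK];
- by almost toric fibrations, by Casals and Vianna [CV] and by Cristofaro-Gardiner, Holm, Mandini and Pires [CHMP];
- by cuspidal curves, by McDuff and Siegel [MSi].

Dumnicki, Harbourne, Küronya, Roé and Szemberg [D] computed an algebro-geometric analogue of $c$ for $a\le7\frac19$. Using their curves, Evans [E] recently constructed the optimal embeddings on all the steps beyond $\tau^4$. As he explains, his method does not treat the intervals between the steps, so it does not show that the list of steps is complete. I know of no proof of the whole theorem other than the original one.

### What is new

The statement is not new, but the proof is. Its main points are these.

- **Part 3** needs no degree bounds and no computer. One test vector shows that an obstruction can be centred only at $7+\frac1k$ or $7+\frac2{2k+1}$. Short calculations then find all obstructions at those points.
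- **Part 2** follows in a few lines from the Geiser involution.
- **Part 1** follows the counting strategy of [CK]. An injection and a bijection replace the Hofer conjecture and the Fourier–Dedekind sums used there.

The results we quote are listed in Section 2, and all of them predate [MS].

## 2. Background

By inclusion and scaling, $c(a)$ is nondecreasing and $c(a)/a$ is nonincreasing. Hence $c$ is continuous, and it suffices to consider rational $a$.

**Weights.** For rational $p,q\ge0$ define a finite list $W(p,q)$ as follows. It is empty if $pq=0$, and
$$W(p,q)=W(q,p)=(q,\,W(p-q,q))\qquad\text{if }p\ge q>0 .$$
By induction, its entries $w_i$ are nonincreasing and satisfy
$$\sum w_i^2=pq,\qquad \sum w_i=p+q-\gcd(p,q),\tag{1}$$
where $\gcd(p,q)$ is the positive generator of $p\mathbb Z+q\mathbb Z$. Put $w(a)=W(a,1)$, and let $\ell(a)$ be the length of this list.

**Vectors and moves.** We use real vectors $v=(v_0;v_1,v_2,\dots)$ with finitely many nonzero terms, padding finite lists with zeros. We call $v_0$ the *degree* and the other $v_i$ the *entries*. Set
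$$u\cdot v=u_0v_0-\sum_{i\ge1}u_iv_i,\qquad v^2=v\cdot v .$$
Let $e_i$ have degree $0$ and a single entry $-1$ in position $i$, so that $e_i\cdot v=v_i$.

The *Cremona move* adds $v_0-v_1-v_2-v_3$ to each of $v_0,v_1,v_2,v_3$. Write $u\sim v$ if $u$ and $v$ are related by Cremona moves and permutations of entries. These operations preserve the product.

For $r=7,8$, the operations involving only the first $r$ entries generate the Weyl group of type $E_r$, acting on the orthogonal complement of $(3;1^r)$ in $\mathbb R^{1+r}$ [Ma, Ch. IV]. Both Weyl groups contain $-1$. The corresponding operations are the classical *Geiser* and *Bertini involutions*:
$$\begin{aligned}
Gv&=(3s-v_0;\ s-v_1,\dots,s-v_7,\ v_8,\dots),& s&=3v_0-v_1-\dots-v_7,\\
Bv&=(6s-v_0;\ 2s-v_1,\dots,2s-v_8,\ v_9,\dots),& s&=3v_0-v_1-\dots-v_8 .
\end{aligned}$$
In particular, $Gv\sim v\sim Bv$.

**Exceptional classes.** Let $\mathcal E$ be the set of classes of symplectic $(-1)$-spheres in blow-ups of $\mathbb{CP}^2$. They are written as integer vectors $C=(d;m_1,m_2,\dots)$, with the $e_i$ corresponding to the exceptional divisors. We use three standard facts (see [MP, LL]).

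- **(E1)** Every $C\in\mathcal E$ satisfies $\sum m_i=3d-1$ and $\sum m_i^2=d^2+1$.
- **(E2)** Distinct $C,C'\in\mathcal E$ satisfy $C\cdot C'\ge0$.
- **(E3)** $\mathcal E$ contains the $e_i$ and is invariant under $\sim$.

It follows that every class other than the $e_i$ has $d>0$ and all $m_i\ge0$. For such a class put
$$\mu_C(a)=\frac1d\sum m_iw_i(a).$$
We call $C$ *obstructive at $a$* if $\mu_C(a)>\sqrt a$. Starting from $e_1$, the Cremona moves, $G$ and $B$ show that $\mathcal E$ contains
$$(1;1^2),\qquad(2;1^5),\qquad(3;2,1^6),\qquad(6;3,2^7).\tag{2}$$

Our remaining symplectic input is McDuff's reduction of ellipsoid embeddings to ball packings [M1], combined with the ball packing criterion of McDuff–Polterovich, Biran, Li–Liu and Li–Li [MP, B, LLiu, LL]. See [H, M2] for accounts with the weights defined as above.

**Embedding criterion.** *For rational $a\ge1$, the number $c(a)$ is the supremum of $\sqrt a$ and the numbers $\mu_C(a)$, where $C\in\mathcal E$ has positive degree.*

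Call a vector $v$ *good* if $v\cdot C\ge0$ for all $C\in\mathcal E$. The criterion says that $c(a)\le\mu$ if and only if $\mu\ge\sqrt a$ and $(\mu;w(a))$ is good. Goodness is invariant under $\sim$ and under positive scaling. The identity $\sum m_i=3d-1$ gives Biran's observation [B]:
$$\text{if }\ 0\le v_i\le v_0/3\ \text{ for all } i\ge1,\ \text{ then $v$ is good.}\tag{3}$$

## 3. Proof of parts 4 and 2

In this section we apply moves to $(\mu;w(a))$ itself, as in the reduction method used in [CFS].

**Part 4.** Put $\mu=\sqrt a$. If $a\ge9$, then $(\mu;w(a))$ is good by (3). If $\frac{17}6\le\mu\le3$, put $x=a-8$. Then
$$B(\mu;w(a))=\bigl(17\mu-48;\ (6\mu-17)^8,\ W(1,x)\bigr).$$
All entries lie in $[0,x]$, because $x-(6\mu-17)=(\mu-3)^2$. Moreover,
$$17\mu-48-3x=(3\mu-8)(3-\mu)\ge0 .$$
So the vector is good by (3). ∎

For the next two parts, put
$$V(p,q)=\Bigl(\frac{p+q}3;\,W(p,q)\Bigr).$$

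**Lemma 1.** *If $6q<p<7q$, then $V(p,q)\sim V(q,7q-p)$.*

*Proof.* We have $W(p,q)=(q^6,\ p-6q,\ W(p-6q,7q-p))$. Hence $s=q$ in the formula for $G$, and
$$GV(p,q)=\Bigl(\frac{8q-p}3;\ 0^6,\ 7q-p,\ W(p-6q,7q-p)\Bigr).$$
Apart from the zeros, this is $V(q,7q-p)$. ∎

The substitution $(p,q)\mapsto(q,7q-p)$ is familiar from Orevkov's curves [O] and from the staircase symmetries of Magill and McDuff [MM].

**Part 2.** The class $(3;2,1^6)$ gives $c(a)\ge(a+1)/3$ on $[6,7]$. In particular, $c(7)\ge\frac83$. On the other hand,
$$G\bigl(\tfrac83;w(7\tfrac19)\bigr)=\bigl(\tfrac13;0^7,(\tfrac19)^9\bigr)$$
is good by (3), and $\sqrt{7\frac19}=\frac83$. Thus $c=\frac83$ on $[7,7\frac19]$.

Scaling now gives $c(a)\le3a/8$ on $[7\frac19,8]$, and part 4 gives $c(a)\le\max(3,\sqrt a)$ for $a\ge8$. Therefore $c(a)\le(a+1)/3$ for all $a\ge7$. So $V(a,1)$ is good for all rational $a\ge7$.

Now let $\tau^4<a<7$. By Lemma 1,
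$$V(a,1)\sim(7-a)\,V(a',1),\qquad a'=\frac1{7-a}.$$
On $(\tau^4,7]$ we have $a(7-a)<1$. So the iterates of $a\mapsto a'$ increase, and they cannot converge in that interval. After finitely many steps they reach $[7,\infty)$. Hence $V(a,1)$ is good. Since $(a+1)/3\ge\sqrt a$ for $a\ge\tau^4$, we conclude that $c(a)=(a+1)/3$. ∎

## 4. Proof of part 1

Write $\mathbb N=\{0,1,2,\dots\}$. The next lemma is a direct form of an inequality from [M2].

**Lemma 2.** *Let $W(p,q)=(w_1,w_2,\dots)$, let $m_1,m_2,\ldots\in\mathbb N$, and put $R=\sum m_kw_k$. Then*
$$\#\{(i,j)\in\mathbb N^2: pi+qj<R\}\le\sum_k\frac{m_k(m_k+1)}2 .$$

*Proof.* Induct on the length of $W(p,q)$. If the list is empty, so is the set. Otherwise assume $p\ge q>0$. There are $m_1(m_1+1)/2$ points of $\mathbb N^2$ with $i+j<m_1$. The map $(i,j)\mapsto(i,\,i+j-m_1)$ sends the remaining points of our set injectively into
$$\{(i,j')\in\mathbb N^2:(p-q)i+qj'<R-m_1q\}.$$
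Apply the induction hypothesis to $W(p-q,q)$. ∎

The following count is due to Cristofaro-Gardiner and Kleinman [CK]. Our bijection is an elementary form of the mutation of weighted projective planes and their polygons [HP, ACGK].

**Lemma 3.** *Fix $d\in\mathbb N$ and let $h(p,q)=\#\{(i,j)\in\mathbb N^2:p^2i+q^2j\le dpq\}$. Then*
$$h(g_{n+1},g_n)=\frac{(d+1)(d+2)}2\qquad\text{for all }n\ge0 .$$

*Proof.* Let $p,p',q$ be positive integers with $pp'=q^2+1$. The number $h(p,q)$ counts the solutions $(i,j,l)\in\mathbb N^3$ of
$$p^2i+q^2j+l=dpq .$$
Any solution has $j\equiv l\pmod p$. So we can write uniquely $j=r+pJ$ and $l=r+pL$, with $r,J,L\in\mathbb N$ and $JL=0$. After division by $p$, the conditions become
$$pi+p'r+q^2J+L=dq,\qquad JL=0 .$$
They are symmetric under exchanging $(p,i)$ with $(p',r)$. Hence $h(p,q)=h(p',q)=h(q,p')$, and so
$$h(g_{n+1},g_n)=h(g_n,g_{n-1})=\dots=h(1,1)=\frac{(d+1)(d+2)}2.\qquad∎$$

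**The points $a_n$.** Let $p=g_{n+1}$ and $q=g_n$. Suppose that $(d;m)\in\mathcal E$ is obstructive at $a_n=p^2/q^2$. Then the number $R$ formed from $m$ and $W(p^2,q^2)$ exceeds $dpq$. Lemmas 2 and 3 and (E1) give
$$\frac{(d+1)(d+2)}2\le\sum\frac{m_k(m_k+1)}2=\frac{d^2+3d}2,$$
which is false. Hence $c(a_n)=\sqrt{a_n}$.

**The points $b_n$.** Let $F_n=V(g_{n+2},g_n)$, a vector of degree $g_{n+1}$. The vectors $F_0=(1;1^2)$ and $F_1=(2;1^5)$ lie in $\mathcal E$. For $n\ge2$ we have $g_{n+2}=7g_n-g_{n-2}$, so Lemma 1 gives $F_n\sim F_{n-2}$. Thus every $F_n$ lies in $\mathcal E$. By (1),
$$c(b_n)\ge\mu_{F_n}(b_n)=\frac{g_{n+2}}{g_{n+1}}=\sqrt{a_{n+1}}=\frac{b_n}{\sqrt{a_n}} .$$
It follows that the nonincreasing function $c(a)/a$ is constant on $[a_n,b_n]$, and that the nondecreasing function $c$ is constant on $[b_n,a_{n+1}]$. This proves part 1. ∎

## 5. Proof of part 3

### 5.1 The lower bound

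The involution $G$ exchanges $(f;0^7,m)$ and $(8f;(3f)^7,m)$. This produces $C_7,C_5,C_3,C_1$ from the four classes in (2). It also produces $C_4$ from $F_2=(5;2^6,1^2)$, and $C_2$ from $C_7$. The class $C_8$ appears in (2). Finally,
$$GC_6=(7;1^7,4,3^3)\sim(4;3,1^8)\sim(3;2,1^6).$$
So all the $C_j$ lie in $\mathcal E$.

For $a=7+x$ we have $w(a)=(1^7,W(1,x))$, and $W(1,x)$ begins with

- $(x^k)$ if $x\le\frac1k$;
- $(x^{k-1},\,1-(k-1)x)$ if $\frac1k\le x\le\frac1{k-1}$, with no upper limit when $k=1$;
- $(x^k,\,y,\,\min(y,x-y))$, where $y=1-kx$, if $\frac1{k+1}\le x\le\frac1k$.

Use the first two formulas when $z_j=7+\frac1k$, and the third when $z_j=7+\frac2{2k+1}$. Substitution gives $\mu_{C_j}=\varphi_j$ on $I_j$.

This proves the lower bound in part 3. Together with part 4 and monotonicity, it also gives $c=\frac{17}6$ on $[8,8\frac1{36}]$. It remains to prove the upper bound on $[7\frac19,8]$.

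### 5.2 A light cone inequality

A class $C$ is obstructive at $a$ exactly when $\alpha\cdot C<0$ for $\alpha=(\sqrt a;w(a))$. By (1), this vector has $\alpha^2=0$. We use the following form of the standard light cone lemma.

**Lemma 4.** *Let $\alpha$ have positive degree and $\alpha^2=0$. Let $A$ and $N$ have nonnegative degree, with $\alpha\cdot A<0$ and $\alpha\cdot N\le0$. Then $A^2<0$. If moreover $N\cdot A>0$, then*
$$(N\cdot A)^2<A^2N^2 .$$

*Proof.* Suppose $Z$ has nonnegative degree and $\alpha\cdot Z<0$. By Cauchy–Schwarz,
$$0\le\alpha_0Z_0<\sum_{i\ge1}\alpha_iZ_i\le\alpha_0\Bigl(\sum_{i\ge1}Z_i^2\Bigr)^{1/2},$$
so $Z^2<0$. Apply this first to $Z=A$. Then apply it to $Z=(N\cdot A)A-(A^2)N$, for which $Z^2=A^2\bigl(A^2N^2-(N\cdot A)^2\bigr)$. ∎

Statements similar to (a), (b) and (d) below appear in [MS, §2.1].

**Corollary 5.** *Let $\alpha$ be as in Lemma 4, with nonnegative entries. Let $C=(d;m)\in\mathcal E$ satisfy $\alpha\cdot C<0$.*

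*(a) If $\alpha_i=0$, then $m_i=0$.*

*(b) Let $i,j,l$ be distinct. If $\alpha_i\le\alpha_j+\alpha_l$, then $m_i\le m_j+m_l+1$. If $\alpha_i\ge\alpha_j+\alpha_l$, then $m_i\ge m_j+m_l-1$.*

*(c) If $C'\in\mathcal E$ is different from $C$ and $\alpha\cdot C'<0$, then $C\cdot C'=0$.*

*(d) Choose disjoint blocks of positions, on each of which $\alpha$ is constant. Obtain $\bar C$ from $C$ by averaging the entries over each block, and write $\bar C^2=-1+\delta$. Then $0\le\delta<1$. If $m$ is not constant on a block of length $r$, then $\delta\ge1-\frac1r$.*

*Proof.* The class $C$ is not one of the $e_i$, so $d>0$. For (a), (b) and (c), apply Lemma 4 with $A=C$ and with
$$N=e_i,\qquad N=\pm(e_i-e_j-e_l),\qquad N=C',$$
respectively. The integer $N\cdot C$ is then at most $0$, $1$ and $0$. Combine this with (E2) for (a) and (c).

For (d), we have $\alpha\cdot\bar C=\alpha\cdot C<0$, so $\bar C^2<0$. A block of length $r$ contributes $\frac1r\sum_{i<j}(m_i-m_j)^2$ to $\delta$. If $m$ is not constant on the block, at least $r-1$ of these squares are nonzero. ∎

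### 5.3 Centres

Call a class of positive degree *ordered* if its entries are nonincreasing. Ordering a class can only increase $\mu_C$, so it suffices to bound ordered classes.

A rational $z\in(7\frac19,8]$ is a *centre* of an ordered class $C$ if $C$ is obstructive at $z$ and has exactly $\ell(z)$ positive entries. This notion and the next lemma come from [MS, Lemma 2.1.3]. We include a proof.

**Lemma 6.** *Let an ordered class $C$ be obstructive at $a\in[7\frac19,8]$. Then $C$ has a centre $z$ such that, on the segment from $a$ to $z$, the function $\mu_C$ is affine and $C$ is obstructive.*

*Proof.* Let $C$ have $r$ positive entries. By part 2, $C$ is not obstructive at $7\frac19$. So $\mu_C$ is not constant on $[7\frac19,8]$, which forces $r\ge8=\ell(8)$.

Only finitely many rationals have length at most $r$, as one sees by running the recursion for $W$ backwards. Cut $[7\frac19,8]$ at these points.

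On each resulting closed interval, $w_1,\dots,w_r$ are affine. Indeed, step $i$ of the recursion outputs $\min(P,Q)$ and replaces the current pair $(P,Q)$ by $(|P-Q|,\min(P,Q))$. This preserves affine dependence on $a$ unless $P-Q$ changes sign, and $P=Q$ at step $i$ forces $\ell(a)\le i$.

So $\mu_C(a)-\sqrt a$ is convex on each of these intervals. Being positive at the given point, it stays positive all the way to one endpoint $z$ of the interval containing that point. Since $z\ne7\frac19$, we have $\ell(z)\le r$. Corollary 5(a) gives $r\le\ell(z)$. ∎

### 5.4 The classification

**Proposition 7.** *Let $z$ be a centre of an ordered class $C$. Then one of the following holds.*

*(A) $(C,z)=(C_j,z_j)$ for some $j$.*

*(B) For one of the pairs $(k,f)=(3,1),(6,2),(7,3),(8,6)$, we have $z=7+\frac1k$ and*
$$C=(8kf;\ m_1,\dots,m_7,\ (3f)^k),\qquad m_1+\dots+m_7=21kf-1 .$$

*Proof.* Write $z=7+x$, with $x=p/q$ in lowest terms. Put
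$$k=\lfloor1/x\rfloor\in\{1,\dots,8\},\qquad\alpha=(\sqrt z;w(z)),\qquad t=3\sqrt z-8>0 .$$
Squaring $3\sqrt z=8+t$ gives $9x-1=16t+t^2$. Hence
$$t<\frac{9x-1}{16}\le\frac x2 .\tag{4}$$
We also have
$$G\alpha=\Bigl(\frac{1+8t}3;\ t^7,\ W(1,x)\Bigr).\tag{5}$$
So Corollary 5 applies to $(G\alpha,GC)$ as well as to $(\alpha,C)$. We call positions $1,\dots,7$ the *first block* and positions $8,\dots,7+k$ the *second block*.

**The test vector.** Suppose $p\ge2$, and put $y=1-kx$. Then
$$w(z)=(1^7,\ x^k,\ y,\ W(x-y,y)).$$
The first $8+k$ weights sum to $8$. Let $s$ be the number of remaining weights. By (1), they sum to $x-\frac1q=x(1-\frac1p)$. We have $s=1$ exactly when $x=2y$, that is, when $p=2$.

For $0\le\gamma\le1$ consider
$$N=\bigl(3;\ 1^{8+k},\ (1-\gamma)^s\bigr),$$
where the exponents again denote repetition. Then $\alpha\cdot N=t-(1-\gamma)x(1-\frac1p)$. By (4), this is negative provided that
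$$(1-\gamma)\Bigl(1-\frac1p\Bigr)\ge\frac{9-1/x}{16}.\tag{6}$$
Let $T$ be the sum of the last $s$ positive entries of $C$, so that $T\ge s$. Since $z$ is a centre, (E1) gives $N\cdot C=1+\gamma T$. Whenever (6) holds, Lemma 4 therefore yields
$$(1+\gamma T)^2<k-1+s(1-\gamma)^2 .\tag{7}$$

**Case $p\ge3$.** The value $\gamma=(5+3k)/32$ satisfies (6). Since $\gamma\ge\frac14$ and $T\ge s\ge2$, inequality (7) gives
$$\begin{aligned}
k-1&>(1+\gamma s)^2-s(1-\gamma)^2\\
&=1+(4\gamma-1)s+\gamma^2s(s-1)\\
&\ge2\gamma^2+8\gamma-1 .
\end{aligned}$$
Substituting $k-1=(32\gamma-8)/3$, we get $6\gamma^2-8\gamma+5<0$. This quadratic has negative discriminant, so the case does not occur.

**Case $p=2$.** Now $s=1$ and $1/x=k+\frac12$. The value $\gamma=(2k-1)/16$ satisfies (6), and $k=8\gamma+\frac12$.

If $T\ge2$, then (7) gives $3\gamma^2-2\gamma+\frac12<0$, which is again impossible. So the last positive entry of $C$ is $1$. The last two weights both equal $x/2$, and (7) does not use the ordering of $C$. Exchanging the last two positive entries shows that both equal $1$.

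Next average $C$ over the two blocks. Since $N$ is constant on each block, Lemma 4 with $A=\bar C$ gives
$$(1+\gamma)^2<(1-\delta)\bigl(k-1+(1-\gamma)^2\bigr)<(1-\delta)k .$$
Apply Corollary 5(d). If $C$ were not constant on the second block, we would get $(1+\gamma)^2<1$. If it were not constant on the first, we would get $7(1+\gamma)^2<8\gamma+\frac12$. Both are false. Hence
$$GC=(e;\ n^7,\ m^k,\ 1,1)\qquad\text{with }n\ge0,\ m\ge1 .$$

Apply Corollary 5(b) to (5). From $x=\frac x2+\frac x2$ we get $m\le3$, and from $x\ge2t$ we get $m\ge2n-1$. The equations (E1) read
$$3e=7n+km+3,\qquad e^2=7n^2+km^2+1 .$$
Eliminating $k$ gives
$$(e-1)(3m-1-e)=7n(m-n).\tag{8}$$
The left side is at most $(3m-2)^2/4$. This excludes $(m,n)=(2,1),(3,1),(3,2)$. If $m=n=1$, then (8) gives $e\le2$, contradicting $3e=10+k$. So $n=0$.

Since $e>1$, equation (8) now gives $e=3m-1$, and then $k=9-6/m$. For $m=1,2,3$ the pair $(C,z)$ is, respectively,
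$$(C_5,7\tfrac27),\qquad(C_4,z_4),\qquad(C_2,z_2).$$
The first is excluded because $\mu_{C_5}(7\frac27)=\frac{151}{56}<\sqrt{7\frac27}$. So (A) holds.

**Case $p=1$.** Here $z=7+\frac1k$ lies in the interior of some $I_j$. For $k=1,\dots,8$, the index is $j=8,7,7,6,5,5,3,1$. Thus $C_j$ is obstructive at $z$.

If $C=C_j$, then counting positive entries gives $z=z_j$, and (A) holds. Assume $C\ne C_j$. By Corollary 5(c), $C$ is orthogonal to every class obtained from $C_j$ by permuting positions of equal weight.

*Suppose $k=1$ or $k=4$.* The average of these permuted classes is $(6;\frac{17}8w(z))$ or $(35;13w(z))$, respectively. Orthogonality gives
$$\mu_C(z)=\tfrac{48}{17}<\sqrt8\qquad\text{or}\qquad\mu_C(z)=\tfrac{35}{13}<\sqrt{7\tfrac14}.$$
This is a contradiction.

For the other values of $k$, the class $GC_j$ has the form $(f;0^7,\dots)$, and its entries in the second block sum to $3f-1$. Let $GC$ have degree $e$, and let $S$ and $M$ be the sums of its entries over the first and second blocks. By (E1) and Corollary 5(d),
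$$S=3e-1-M,\qquad\delta=e^2+1-\frac{S^2}7-\frac{M^2}k\in[0,1).$$

*Suppose $k=5$.* Orthogonality to $(2;0^7,1^5)$ gives $M=2e$. Then
$$\delta=1+\frac{e^2}5-\frac{(e-1)^2}7>1,$$
a contradiction.

*Suppose $k=2$.* Orthogonality to $(1;0^7,1^2)$ gives $M=e$. Then $\delta=(12+8e-e^2)/14$, so $e\le9$. Here $t=3\sqrt{15/2}-8>\frac3{14}$, so (5) gives
$$G\alpha\cdot GC=t-\frac{e(1-4t)}6>\frac3{14}-\frac9{42}=0 .$$
This is a contradiction.

*Suppose $k=3,6,7$ or $8$.* Then $f=1,2,3$ or $6$, respectively, and in each case $kf=9f-6$. The class $GC_j$ is not constant on the second block, where for $k=3,6$ its last entry is $0$. Orthogonality to all its permutations forces $GC$ to have a constant value $m$ on that block, with $ef=m(3f-1)$. Thus
$$e=u(3f-1),\qquad m=uf$$
for an integer $u\ge1$. It follows that $S=3u-1$ and $e^2-km^2=u^2$, so
$$\delta=\frac{6+6u-2u^2}7 .$$
This lies in $[0,1)$ only for $u=3$. Hence $e=9f-3$, $S=8$ and $m=3f$. Applying $G$ gives the class in (B). ∎

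### 5.5 The upper bound

Let an ordered class $C$ be obstructive at $a\in[7\frac19,8]$. We must show that, for some $j$, we have $a\in I_j$ and $\mu_C(a)\le\varphi_j(a)$. Take the centre $z$ given by Lemma 6 and apply Proposition 7.

In case (A), $\mu_C$ agrees with $\varphi_j$ near $z_j$. It is affine and larger than the square root on the whole segment from $z_j$ to $a$. So $a\in I_j$ and $\mu_C(a)=\varphi_j(a)$.

In case (B), Corollary 5(a) shows that $C$ is not obstructive at $7+\frac1{k-1}$. Hence $a<7+\frac1{k-1}$. By the formulas in §5.1, the sum
$$\sigma=w_8(a)+\dots+w_{7+k}(a)$$
is at most $1$. Let $C_j=(8f;(3f)^7,\dots)$ be the class used for this $k$ in the case $p=1$. It is ordered, so averaging its second block can only decrease $\mu_{C_j}$. Therefore
$$\mu_{C_j}(a)\ \ge\ \frac{21kf+(3f-1)\sigma}{8kf}\ \ge\ \frac{21kf-1+3f\sigma}{8kf}\ =\ \mu_C(a).$$
In particular, $C_j$ is obstructive at $a$. It is not of type (B), because the sum of its first seven entries is divisible by $7$. So case (A) applies to $C_j$, and gives $a\in I_j$ and
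$$\mu_C(a)\le\mu_{C_j}(a)=\varphi_j(a).$$

By the embedding criterion, this proves part 3 and completes the proof of the theorem. ∎
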